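\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Scal}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newtheorem*{MainTheorem}{Theorem~\ref{thm: main}}
\newcommand{\MainText}{
Let $A$ be a connective $E_1$-ring spectrum. Suppose that $\pi_0A$ is a field,
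or that $\pi_0A$ is a commutative local ring with infinite residue field and is
central in $\pi_*A$. Then $Q_n(A)$ is $(2n-3)$-connected for every $n\geq1$, and
$\pi_{2n-2}Q_n(A)\cong\pi_{2n-2}Q_n(\pi_0A)$.}

\newtheorem*{RelativeTheorem}{Theorem~\ref{thm: relative}}
\newcommand{\RelativeText}{
Let $f\colon A\to A'$ be a $c$-connected map of connective $E_1$-ring spectra,
where $c\geq1$ and $\pi_0A=k$ is a field. Then $Q_n(f)$ is
$(2n+c-1)$-connected. If $A'=k$ and $c\geq2$, then, with $V=k^n$,
\[
\pi_{2n+c-1}\fib Q_n(f)\cong
\bigl(D(V)\otimes_k\pi_cA\otimes_kD(V^*)\bigr)_{\GL(V)}.
\]
If moreover $k$ is finite and $\pi_cA\cong k$ as a bimodule, this group is
nonzero for every $n$.}

\newtheorem*{THHCorollary}{Corollary~\ref{cor: THH}}
\newcommand{\THHText}{
For a field $k$ and a $k$-bimodule $M$, there is a convergent spectral sequence,
indexed by rank $n\geq1$ and total degree $d$,
\[
E^1_{n,d}=H_{d-2n+2}\bigl(\GL_n(k);\,D(k^n)\otimes_kM\otimes_kD((k^n)^*)\bigr)
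\Longrightarrow\THH_d(k;M).
\]}

\newtheorem*{LocalCorollary}{Corollary~\ref{cor: local}}
\newcommand{\LocalText}{
Let $(R,\fm)$ be any commutative local ring, and let $I\subseteq\fm$ be an ideal
with $\fm I=0$. Then $K(R,I)$ has an exhaustive filtration
$*=F'_0\to F'_1\to\cdots$ that receives a map from the relative stable rank
filtration and whose subquotients $F'_n/F'_{n-1}$ are $(2n-2)$-connected.}

\begin{document}

\title[The stable rank filtration of a ring spectrum]
{Lusztig modules, the stable rank filtration, and Rognes's connectivity
conjecture for ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-th subquotient of the stable rank filtration of $K(A)$ is
$(2n-3)$-connected for every connective ring spectrum $A$ such that $\pi_0A$ is a
field, or a central local ring with infinite residue field. Over a field, a
$c$-connected map of ring spectra induces a $(2n+c-1)$-connected map of
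subquotients; over finite fields this is optimal in every rank. The proof rests
on a resolution, by Lusztig's discrete series modules, of the tensor coefficient
systems on Rognes's stable building. We deduce a formula for the derivative of
the filtration. We also obtain a filtration with the conjectured connectivity on
the relative $K$-theory of extensions such as $\Z/p^{i+1}\to\Z/p^i$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rognes}, Rognes filtered the algebraic $K$-theory spectrum of a ring $R$
by subspectra $F_nK(R)$ built from free modules of rank at most $n$. He described
the subquotient
\[
Q_n(R)=F_nK(R)/F_{n-1}K(R)
\]
as the homotopy orbit spectrum of $\GL_n(R)$ acting on the suspended ``common
basis complex'' of $R^n$. He conjectured that this complex is $(2n-4)$-connected
when $R$ is local or Euclidean. The consequence for $K$-theory is that $Q_n(R)$
is $(2n-3)$-connected, so that $K_d(R)$ depends only on ranks up to about $d/2$.
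That consequence is the form of the conjecture studied here.

Arone and Lesh \cite{A-L} proved it for connective complex $K$-theory, and found
that the subquotients reappear in the Taylor tower of $V\mapsto BU(V)$; see also
\cite{ABL}. For discrete rings, Galatius, Kupers, and Randal-Williams \cite{GKRW}
treated connected semi-local rings with infinite residue fields. Miller, Patzt,
and Wilson \cite{MPW} then proved the conjecture for all fields. On the other
hand, Br\"uck, Miller, and Piterman \cite{BMP} have shown that the common basis
complex lacks the predicted connectivity for several Euclidean number rings, and
they ask for replacements for the conjecture.

Rognes's construction makes sense for ring spectra. One might expect higher
homotopy to spoil the estimate, since $\pi_1A$ affects $B\GL_n(A)$ in degree $2$
however large $n$ is. Our first theorem says that it does not.

\begin{MainTheorem}\MainText\end{MainTheorem}

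The first case includes connective Morava $K$-theory, $MO$, $\THH(\F_p)$, and the
chain algebra $C_*(\Omega X;k)$ of any simply connected space $X$. The second
includes the spherical Witt vectors of $\overline{\F}_p$ and the connective
Lubin--Tate spectra over $\overline{\F}_p$.

The two cases have different proofs. The second is deduced from the theorem of
\cite{GKRW} for square-zero extensions of $\pi_0A$. That theorem needs an infinite
residue field. For fields we use a direct calculation instead, which gives a
sharper result. It involves the module $D(V)$ that Lusztig \cite{Lusztig}
attached to a vector space $V$ in his construction of the discrete series.

\begin{RelativeTheorem}\RelativeText\end{RelativeTheorem}

Waldhausen's classical estimate says that $K(f)$ is $(c+1)$-connected.
Theorem~\ref{thm: relative} refines it: each step up in the filtration gains two
degrees of connectivity. The same calculation gives the Goodwillie derivative of
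the filtration, and hence the following.

\begin{THHCorollary}\THHText\end{THHCorollary}

There is also an application to discrete rings. A theorem of Land and Tamme
\cite{L-T} expresses the relative $K$-theory of $\Z/p^{i+1}\to\Z/p^i$ through a
ring spectrum whose $\pi_0$ is $\F_p$. This gives a replacement for the
conjecture with no hypothesis on the residue field.

\begin{LocalCorollary}\LocalText\end{LocalCorollary}

The idea of the calculation over a field is as follows. The homology of $Q_n(A)$
is assembled from the homology of Rognes's stable building with coefficients in
tensor products of algebras of flag-preserving matrices. We resolve a $j$-fold
tensor product by summands indexed by $j$ pairs of subspaces $U_i\subseteq V$ and
$\Xi_i\subseteq V^*$. Each summand is supported on the building of subspaces
invariant under the operators $U_i\otimes\Xi_i$. That building is stably acyclic
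unless the operators act irreducibly. In the irreducible case the $U_i$ span $V$
and the $\Xi_i$ span $V^*$, and each of these conditions forces $n-j$ degrees.

We do not settle the conjecture for $\Z$, or for general local rings with finite
residue field. In particular, the sphere spectrum is not covered. The obstacle is
real: the identity matrix and the trace make the constant coefficient system a
retract of the matrix-valued one once $n$ is inverted. So the analogue of
Theorem~\ref{thm: relative} over $\Z$ would imply that $Q_n(\Z)[1/n]$ is
$(2n-3)$-connected.

The paper is organized as follows. Section~\ref{sec: general} reduces the
connectivity of $Q_n(A)$ to a vanishing statement for polynomial coefficient
systems. Section~\ref{sec: building} proves that statement.
Section~\ref{sec: applications} deduces the results above.

A spectrum is \emph{$m$-connective} if it is $(m-1)$-connected, and a map is
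\emph{$c$-connected} if its fiber is $c$-connective. We identify abelian groups
and chain complexes with their Eilenberg--Mac\,Lane spectra.

\section{General constructions}\label{sec: general}

In this section we separate the contribution of $\pi_0A$ to $Q_n(A)$ from that of
the higher homotopy groups. Section~\ref{sec: filtration} writes $Q_n(A)$ as a
twisted homology spectrum. Section~\ref{sec: polynomial} introduces polynomial
coefficient systems, and Section~\ref{sec: Postnikov} carries out a Postnikov
induction. Throughout, $A$ is a connective $E_1$-ring spectrum and $R=\pi_0A$ is
a commutative local ring, possibly a field. We fix $n\geq1$ and put $V=R^n$ and
$G=\GL(V)$.

\subsection{The subquotients as twisted homology}\label{sec: filtration}

For $q=(q_1,\dots,q_s)$, let $[q]=[q_1]\times\dots\times[q_s]$. In multidegree
$q$, Waldhausen's $s$-fold $S_\bullet$-construction \cite{Waldhausen} is the space
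$S_q(A)$ of $[q]$-diagrams $X$ of right $A$-modules that vanish wherever a
coordinate is zero and whose latching maps have finitely generated free cofibers.
Let $A_x$ be the diagram with value $A$ on $\{y\geq x\}$ and $0$ elsewhere.
Lifting bases of the cofibers shows that every $X\in S_q(A)$ is a finite sum of
diagrams $A_x$.

The rank of $X$ is that of $X(q)$. The $s$-th space of $F_nK(A)$ is the
realization of the part of $q\mapsto S_q(A)$ of rank at most $n$. For a discrete
ring this is Rognes's definition. Finitely generated projective $A$-modules are
free, so $\colim_nF_nK(A)$ is the connective $K$-theory spectrum $K(A)$.

Let $\B^s(V)$ be the following pointed $s$-simplicial set. A nonbase $q$-simplex
$\sigma$ is an $s$-tuple of chains
\[
0=W^a_0\subseteq W^a_1\subseteq\dots\subseteq W^a_{q_a}=V,\qquad 1\leq a\leq s,
\]
all of whose members are spanned by subsets of a single basis of $V$. Simplicial
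operators delete or repeat members, and the result is the basepoint if some chain
no longer runs from $0$ to $V$. Appending the chain $0\subset V$ makes
$\{\B^s(V)\}_s$ a spectrum, Rognes's \emph{stable building}. The rank $n$ part of
$S_q(R)$ is the homotopy orbit space of $G$ acting on the nonbase $q$-simplices.

Let $\Scal$ be the category of nonbase simplices, with morphisms given by a
simplicial operator together with an element of $G$; we take the union over $s$.
A \emph{coefficient system} is a functor $E$ from $\Scal$ to spectra. Define
\[
\HH(E)=\colim_s\Sigma^{-s}
\Bigl|\,q\mapsto\bigoplus_{*\neq\sigma\in\B^s(V)_q}E(\sigma)\Bigr|_{hG},
\qquad \HH_i(E)=\pi_i\HH(E).
\]
An operator that takes $\sigma$ to the basepoint acts by zero on $E(\sigma)$. The
functor $\HH$ preserves colimits. It also preserves $m$-connective objects,
because there are no nonbase simplices unless every $q_a\geq1$.

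Let $Y^A_\sigma$ be the homotopy fiber of $S_q(A)\to S_q(R)$ over $\sigma$. By
construction,
\begin{equation}\label{eq: twisted}
Q_n(A)\simeq\HH(\Sigma^\infty_+Y^A).
\end{equation}
For an $R$-bimodule $M$, put
\[
\fa_\sigma(M)=\{\phi\in\Hom_R(V,V\otimes_RM):
\phi(W)\subseteq W\otimes_RM\text{ for all members $W$ of $\sigma$}\}.
\]
In a common basis for $\sigma$, this is the group of matrices over $M$ with
certain entries required to be zero. We write $\fa(M)$ for the resulting
coefficient system.

\begin{lemma}\label{lemma: fibers}
The space $Y^A_\sigma$ is simply connected, and
$\pi_{i+1}Y^A_\sigma\cong\fa_\sigma(\pi_iA)$ for $i\geq1$. If $f\colon A\to A'$
is $1$-connected, then the fiber of $Y^A_\sigma\to Y^{A'}_\sigma$ is simply
connected and has $\pi_{i+1}\cong\fa_\sigma(\pi_i\fib f)$. These isomorphisms are
natural on $\Scal$.
\end{lemma}

\begin{proof}
Let $X\in S_q(A)$ lie over $\sigma$, and let $N$ be an $A$-bimodule. Since $X$ is
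a finite sum of diagrams $A_x$, and $A_x$ corepresents evaluation at $x$,
\[
\pi_i\map(X,X\otimes_AN)\cong\Hom(\pi_0X,\pi_0X\otimes_R\pi_iN)
\cong\fa_\sigma(\pi_iN).
\]
The last isomorphism is evaluation at the top vertex, so it commutes with the
operators that preserve rank.

Taking $N=A$ shows that $\Aut(X)\to\Aut(\pi_0X)$ is an isomorphism on $\pi_0$ and
identifies the higher homotopy groups of $\Aut(X)$. The map $S_q(A)\to S_q(R)$ is
bijective on components, since both sets of components record the multiplicities
of the $A_x$. This proves the first assertion. For the second, take $N=\fib f$.
\end{proof}

\subsection{Polynomial coefficient systems}\label{sec: polynomial}

A functor from an additive category to abelian groups has \emph{degree at most
$j$} if its $(j+1)$-st cross effect vanishes. It is \emph{reduced} if it takes $0$
to $0$. We work in one of two settings.

\begin{definition}\label{defn: polynomial}\hfill
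\begin{enumerate}
\item[(F)] The ring $R=k$ is a field with prime field $k_0$, and every
$k$-bimodule is \emph{admissible}. A system is \emph{polynomial of degree at most
$j$} if it has the form $\Phi(\fa(M_1),\dots,\fa(M_m))$, where $\Phi$ is a reduced
functor of degree at most $j$ on $m$-tuples of $k_0$-vector spaces that preserves
filtered colimits. A \emph{tensor system of degree $j$} is one of the form
$\fa(M_1)\otimes_{k_0}\dots\otimes_{k_0}\fa(M_j)$.
\item[(L)] The ring $R$ has infinite residue field, and a bimodule is
\emph{admissible} if its two actions agree. Then
$\fa(M)=\fa(R)\otimes_RM$. A system is \emph{polynomial of degree at most $j$} if
it has the form $\Phi(\fa(R))$, where $\Phi$ is a reduced functor of degree at
most $j$ on finitely generated free $R$-modules. The \emph{tensor system of degree
$j$} is the $j$-th tensor power of $\fa(R)$ over $\Z$.
\end{enumerate}
\end{definition}

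For $t>0$ and $m\geq1$, the functor $X\mapsto H_t(K(X,m);\Z)$ has degree at most
$\lfloor t/m\rfloor$. Indeed, its $j$-th cross effect is the reduced homology of a
smash product of $j$ spaces, each $(m-1)$-connected. Now let $M$ be admissible and
let $E$ be polynomial of degree at most $j$. The universal coefficient theorem
shows that
\begin{equation}\label{eq: degree}
H_t\bigl(K(\fa(M),m);E\bigr)\text{ is polynomial of degree at most }
j+\lfloor t/m\rfloor.
\end{equation}

We need the following standard reduction to tensor products.

\begin{lemma}\label{lemma: tensor}
Let $E$ be polynomial of degree at most $j$, where $j\geq1$. There is a map
$T\to E$, with $T$ a direct sum of tensor systems of degree $j$, whose kernel $E'$
and cokernel $E''$ are polynomial of degrees at most $j$ and $j-1$. In particular,
$\HH_i(E)=0$ if $\HH_i(T)$, $\HH_{i-1}(E')$, and $\HH_i(E'')$ vanish.
\end{lemma}

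\begin{proof}
Let $\Phi$ define $E$. The cross effect $\mathrm{cr}_j\Phi$ is additive in each
variable. The fold map $\mathrm{cr}_j\Phi(X,\dots,X)\to\Phi(X)$ is surjective on
$j$-th cross effects, so its cokernel has degree at most $j-1$.

In setting (F), a multi-additive functor that preserves filtered colimits is a
direct sum of tensor products over $k_0$. In setting (L),
\[
\mathrm{cr}_j\Phi(X_1,\dots,X_j)\cong
(X_1\otimes_\Z\dots\otimes_\Z X_j)\otimes_{R^{\otimes j}}
\mathrm{cr}_j\Phi(R,\dots,R),
\]
which is a quotient of a direct sum of tensor products. This gives $T\to E$.
Cross effects are exact, so the kernel has degree at most $j$.
\end{proof}

\subsection{Postnikov induction}\label{sec: Postnikov}

The Eilenberg--Mac\,Lane spaces that make up $Y^A$ are simply connected. By
\eqref{eq: degree}, each unit of polynomial degree therefore comes with at least
two units of homological degree. This is why the following hypothesis suffices.

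\begin{proposition}\label{prop: Postnikov}
In either setting, suppose there is an integer $\nu$ such that $\HH(E)$ is
$(\nu-2j)$-connective whenever $j\geq1$ and $E$ is polynomial of degree at most
$j$. Let $f\colon A\to A'$ be $c$-connected, with $c\geq1$, and suppose that the
homotopy groups of $A'$ and of $\fib f$ are admissible. Then $\fib Q_n(f)$ is
$(\nu+c-1)$-connective. If $A'=R$ and $c\geq2$, then
\[
\pi_{\nu+c-1}\fib Q_n(f)\cong\HH_{\nu-2}(\fa(\pi_cA)).
\]
\end{proposition}

\begin{proof}
The spectra in question are bounded below. By \eqref{eq: twisted} and the Hurewicz
theorem, we may work with integral chains.

Let $Z\to Z'$ be a map of functors from $\Scal$ to simply connected spaces, with
fibers $K(\fa(M),m)$, where $m\geq2$ and $M$ is admissible. Let $E$ be a system of
abelian groups. The Postnikov filtration of the chains on the fibers gives a
natural filtration of $C_*(Z;E)$ with layers
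\begin{equation}\label{eq: layers}
\Sigma^tC_*\bigl(Z';H_t(K(\fa(M),m);E)\bigr),\qquad t\geq0.
\end{equation}
The coefficients here are constant on each $Z'_\sigma$, since that space is simply
connected. Because $\HH$ preserves connectivity, only finitely many layers matter
in any given degree. The same remark applies to the towers used below.

Call $Z$ \emph{good} if $\HH(C_*(Z;E))$ is $(\nu-2j)$-connective for every
$j\geq1$ and every polynomial $E$ of degree at most $j$. A point is good by
hypothesis. Suppose that $Z'$ is good. By \eqref{eq: degree}, the $t$-th layer in
\eqref{eq: layers} contributes only in degrees at least
\[
t+\nu-2j-2\lfloor t/m\rfloor\geq\nu-2j.
\]
Hence $Z$ is good. Next take $E=\Z$. The fiber of $\HH(C_*Z)\to\HH(C_*Z')$ is
built from the layers with $t\geq m$. For these,
\[
t-2\lfloor t/m\rfloor\geq(m-2)\lfloor t/m\rfloor\geq m-2,
\]
so this fiber is $(\nu+m-2)$-connective.

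By Lemma~\ref{lemma: fibers}, the first conclusion applies to the Postnikov tower
of $Y^{A'}$, and so $Y^{A'}$ is good. Both conclusions then apply to the
Moore--Postnikov tower of $Y^A\to Y^{A'}$, in which $m\geq c+1$. This proves the
connectivity estimate.

Finally, suppose that $A'=R$ and $c\geq2$, so that $Y^{A'}$ is a point. The stages
with $m\geq c+2$ contribute in degrees at least $\nu+c$. So do the layers with
$t>m$ in the stage $m=c+1$. Indeed, $t-2\lfloor t/m\rfloor$ is at least $c$ if
$m<t<2m$, and at least $2c-2\geq c$ if $t\geq2m$. Thus
$\HH(\widetilde C_*Y^A)\to\Sigma^{c+1}\HH(\fa(\pi_cA))$ has a
$(\nu+c)$-connective fiber, which gives the last assertion.
\end{proof}

\section{The stable building with polynomial coefficients}\label{sec: building}

We now verify the hypothesis of Proposition~\ref{prop: Postnikov}. In
Sections~\ref{sec: invariant}--\ref{sec: fields}, $R=k$ is a field. We study
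buildings of invariant subspaces, resolve $\fa(M)$ by systems supported on such
buildings, and obtain $\nu=2n$. In Section~\ref{sec: local} we obtain $\nu=2n-1$
in setting (L).

\subsection{Buildings of invariant subspaces}\label{sec: invariant}

Call a finite family of subspaces \emph{distributive} if it generates a
distributive lattice. This is equivalent to having a common basis, and it holds
for any union of two chains. If a $k$-algebra $\Lambda$ acts on $V$, let
$\B^s_\Lambda(V)\subseteq\B^s(V)$ consist of the basepoint and the simplices whose
members are submodules.

The next proof adapts the complementation argument of Bj\"orner and Walker
\cite{B-W}. It uses the following theorem of Bj\"orner \cite{Bjorner}. If $y$ lies
in the proper part of a finite lattice, then the proper part with the complements
of $y$ removed is contractible.

\begin{lemma}\label{lemma: acyclic}
If $V$ is not a semisimple $\Lambda$-module, then $\B^s_\Lambda(V)$ is acyclic for
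all $s\geq1$.
\end{lemma}

\begin{proof}
For a distributive family $\sigma$ of submodules, let $\Delta(V,\sigma)$ be the
simplicial complex of chains $\varphi$ of proper nonzero submodules such that
$\sigma\cup\varphi$ is distributive. Fix the first $s-1$ chains $\sigma$ of a
simplex of $\B^s_\Lambda(V)$. The reduced normalized chain complex in the last
direction is then a shift of the augmented chain complex of $\Delta(V,\sigma)$.
So it suffices to show that every $\Delta=\Delta(V,\sigma)$ is acyclic. We use
induction on $\dim V$.

Choose a proper nonzero submodule $Y$, taking it from $\sigma$ if $\sigma$
contains one. In either case, $\sigma\cup\varphi\cup\{Y\}$ is distributive for
every simplex $\varphi$ of $\Delta$. Let $\Delta_0\subseteq\Delta$ consist of the
chains that contain no complement of $Y$.

For $\varphi\in\Delta_0$, take the lattice generated by $\varphi\cup\{0,Y,V\}$ and
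remove $0$, $V$, and the complements of $Y$. The order complex $K_\varphi$ of what
remains is a subcomplex of $\Delta_0$, and it is contractible by Bj\"orner's
theorem. It contains both $\varphi$ and $Y$, and it increases with $\varphi$. By
the carrier lemma, the identity of $\Delta_0$ is homotopic to the constant map at
$Y$. Thus $\Delta_0$ is contractible.

No two complements of $Y$ are comparable. Hence $\Delta/\Delta_0$ is the wedge of
the suspended links of those vertices $C$ of $\Delta$ with $V=C\oplus Y$. For such
a vertex, distributivity gives $W=(W\cap C)\oplus(W\cap Y)$ for all $W\in\sigma$.
Every submodule comparable with $C$ splits in the same way. A family of split
subspaces is distributive exactly when its two projections are. Therefore the link
of $C$ is the join
\[
\Delta(C,\sigma\cap C)*\Delta(Y,\sigma\cap Y).
\]
One of $C$ and $Y$ is not semisimple, so this join is acyclic by induction.
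\end{proof}

A \emph{$j$-datum} is a list $u=(U_i,\Xi_i)_{i=1}^j$ of nonzero subspaces
$U_i\subseteq V$ and $\Xi_i\subseteq V^*$, where $j\geq1$. Let $\Lambda_u$ be the
algebra generated by the operators $v\otimes\xi$ with $v\in U_i$ and
$\xi\in\Xi_i$. A subspace $W$ is a $\Lambda_u$-submodule exactly when
\begin{equation}\label{eq: invariant}
U_i\subseteq W\quad\text{or}\quad\Xi_i(W)=0\qquad\text{for each }i.
\end{equation}
We call $u$ \emph{irreducible} if $V$ is a simple $\Lambda_u$-module.

\begin{proposition}\label{prop: reducible}
If $u$ is irreducible, then $\B^s_{\Lambda_u}(V)=S^s$, and $\sum U_i=V$ and
$\sum\Xi_i=V^*$. Otherwise, $\B^s_{\Lambda_u}(V)$ has no reduced homology below
degree $2s$.
\end{proposition}

\begin{proof}
If $u$ is irreducible, then all members of a simplex are $0$ or $V$, which gives
$S^s$. The spanning conditions hold because $\sum U_i$ is a nonzero submodule and
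the common kernel of the $\Xi_i$ is a proper submodule.

Suppose that $u$ is reducible. By Lemma~\ref{lemma: acyclic}, we may assume that
$V$ is semisimple. Write $V$ as a direct sum of two nonzero submodules. One of
them does not contain $U_1$, and so is killed by $\Xi_1$. Thus some operator kills
a nonzero submodule without killing $V$, and $V$ is not isotypic.

Hence $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are nonzero and have no simple
factor in common. Every submodule respects this decomposition, so
\[
\B^s_{\Lambda_u}(V)\cong\B^s_{\Lambda_u}(V_1)\wedge\B^s_{\Lambda_u}(V_2).
\]
Neither factor has nonbase cells below dimension $s$.
\end{proof}

\subsection{Lusztig's resolution}\label{sec: Lusztig}

The next lemma is due to Lusztig \cite[Chapter~1]{Lusztig}. We include a proof
that is valid over every field.

\begin{lemma}\label{lemma: Lusztig}
There are vector spaces $D(U)$, functorial for isomorphisms of nonzero
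finite-dimensional vector spaces $U$, and differentials on
\[
P(W)=\bigoplus_{0\neq U\subseteq W}D(U),
\qquad D(U)\text{ in degree }\dim U-1,
\]
such that $P(W)$ is a resolution of $W$, functorial for injections.
\end{lemma}

\begin{proof}
For a line $\ell$, put $D(\ell)=\ell$. Let $\dim W=m\geq2$, and assume the result
in smaller dimensions. On the poset of proper subspaces of $W$, the functor $P$ is
a projective resolution of the functor $U\mapsto U$. So the complex
$\bigoplus_{0\neq U\subsetneq W}D(U)$ computes $\hocolim_{U\subsetneq W}U$.

Let $L(W)$ be the cone of the map from this homotopy colimit to $W$. It suffices
to show that $L(W)$ has homology only in degree $m-1$. We can then put
$D(W)=H_{m-1}L(W)$, with the inclusion of the top cycles as differential.

Fix a line $\ell\subset W$. Let $L_0$ be the cone defined in the same way using
only those $U$ with $U+\ell\neq W$. The remaining proper subspaces are the
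hyperplanes $H$ not containing $\ell$, so there is a cofiber sequence
\[
\bigoplus_HL(H)\longrightarrow L_0\longrightarrow L(W).
\]
The subspaces containing $\ell$ are cofinal in the poset that defines $L_0$, since
their inclusion has the left adjoint $U\mapsto U+\ell$. They form a contractible
poset, so dividing by $\ell$ gives $L_0\simeq L(W/\ell)$. Each map
$L(H)\to L(W/\ell)$ is induced by the isomorphism $H\to W/\ell$. By induction, the
first two terms have homology only in degree $m-2$, and the map between them is
surjective there.
\end{proof}

For a $k$-bimodule $M$, the complex $P(V)\otimes_kM\otimes_kP(V^*)$ resolves
$V\otimes_kM\otimes_kV^*=\Hom_k(V,V\otimes_kM)$. Say that $(U,\Xi)$ is
\emph{compatible} with a simplex $\sigma$ if every member $W$ of $\sigma$
satisfies $U\subseteq W$ or $\Xi(W)=0$. This condition passes to subspaces of $U$
and $\Xi$. We therefore have a subcomplex, natural on $\Scal$,
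\[
P_\sigma(M)=\bigoplus_{(U,\Xi)\text{ compatible with }\sigma}
D(U)\otimes_kM\otimes_kD(\Xi).
\]

\begin{proposition}\label{prop: resolution}
The complex $P_\sigma(M)$ is a resolution of $\fa_\sigma(M)$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the finite distributive lattice generated by the members of
$\sigma$. For any $b_1,\dots,b_r\in\mathcal L$, the subcomplex $\sum P(b_i)$ of
$P(V)$ resolves $\sum b_i$. This follows by induction on $r$ from the
Mayer--Vietoris sequence, because
\begin{align*}
\Bigl(\sum_{i<r}P(b_i)\Bigr)\cap P(b_r)&=\sum_{i<r}P(b_i\cap b_r),\\
\Bigl(\sum_{i<r}b_i\Bigr)\cap b_r&=\sum_{i<r}(b_i\cap b_r).
\end{align*}

List $\mathcal L$ as $0=a_0,a_1,\dots,a_N=V$, in an order that refines inclusion.
Then $P^t=\sum_{i\leq t}P(a_i)$ resolves $V^t=\sum_{i\leq t}a_i$. The quotient
$P^t/P^{t-1}$ is the sum of those $D(U)$ for which $a_t$ is the smallest element
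of $\mathcal L$ containing $U$. For such a $U$, the pair $(U,\Xi)$ is compatible
with $\sigma$ exactly when $\Xi\subseteq\Xi^t$. Here $\Xi^t$ is the annihilator of
the members of $\sigma$ that do not contain $a_t$.

It follows that $P_\sigma(M)$ has a filtration with quotients
$(P^t/P^{t-1})\otimes M\otimes P(\Xi^t)$. Their homology is concentrated in degree
zero, where it is
\[
(V^t/V^{t-1})\otimes M\otimes\Xi^t\ \subseteq\ (V^t/V^{t-1})\otimes M\otimes V^*.
\]
So $P_\sigma(M)$ has homology only in degree zero, and this homology injects into
$V\otimes M\otimes V^*$. The image is spanned by the elements
$v\otimes m\otimes\xi$ with $(kv,k\xi)$ compatible with $\sigma$. These elements
lie in $\fa_\sigma(M)$. They include every element of $\fa_\sigma(M)$ with a
single nonzero entry in a common basis for $\sigma$, so they span it.
\end{proof}

\subsection{The calculation over a field}\label{sec: fields}

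Fix $k$-bimodules $M_1,\dots,M_j$. The tensor product over $k_0$ of the complexes
$P(V)\otimes_kM_i\otimes_kP(V^*)$ has one summand
\[
D_u=\bigotimes_{i=1}^j\bigl(D(U_i)\otimes_kM_i\otimes_kD(\Xi_i)\bigr)
\]
for each $j$-datum $u$. It lies in degree $d(u)=\sum_i(\dim U_i+\dim\Xi_i-2)$. By
\eqref{eq: invariant}, a reducible datum remains reducible when its subspaces
shrink. So the reducible data span a subcomplex. Let $\mathrm{Irr}(M_1,\dots,M_j)$
be the quotient complex, which is the sum of the $D_u$ with $u$ irreducible.

\begin{theorem}\label{thm: field}
In setting \textup{(F)}, there is an isomorphism with group hyperhomology
\[
\HH_*\bigl(\fa(M_1)\otimes_{k_0}\dots\otimes_{k_0}\fa(M_j)\bigr)\cong
H_*\bigl(G;\mathrm{Irr}(M_1,\dots,M_j)\bigr).
\]
In particular,
\begin{equation}\label{eq: linear}
\HH_i(\fa(M))\cong H_{i-2n+2}\bigl(G;D(V)\otimes_kM\otimes_kD(V^*)\bigr).
\end{equation}
If $E$ is polynomial of degree at most $j$, then $\HH(E)$ is
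$(2n-2j)$-connective.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: resolution}, we may replace the tensor system by
$\sigma\mapsto\bigotimes_iP_\sigma(M_i)$. The summand $D_u$ occurs over $\sigma$
exactly when $\sigma$ lies in $\B^s_{\Lambda_u}(V)$. Before taking homotopy
orbits, the $s$-th term in the definition of $\HH$ is therefore the total complex
\[
\bigoplus_u\Sigma^{d(u)-s}\,
\widetilde C_*\bigl(\B^s_{\Lambda_u}(V)\bigr)\otimes D_u.
\]
Its differential is the sum of the building differential and that of the
resolution.

Filter the reducible part by $d(u)$. Proposition~\ref{prop: reducible} shows that
it is $s$-connective, so it vanishes in the colimit over $s$. By the same
proposition, the quotient by the reducible part is $\mathrm{Irr}(M_1,\dots,M_j)$.
This identification is $G$-equivariant and compatible with suspension, and it
proves the first assertion.

If $u$ is irreducible, then $\sum\dim U_i\geq n$ and $\sum\dim\Xi_i\geq n$, so
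$d(u)\geq2n-2j$. For $j=1$, the only irreducible datum is $(V,V^*)$. This gives
\eqref{eq: linear}, and the connectivity estimate for tensor systems. The
vanishing of $\HH_i(E)$ for general $E$ and $i<2n-2j$ follows from
Lemma~\ref{lemma: tensor}, by induction first on $i$ and then on $j$. The
induction starts because $\HH_i(E)=0$ for $i<0$ and a reduced functor of degree
zero vanishes.
\end{proof}

\subsection{Local rings with infinite residue field}\label{sec: local}

We record the results for discrete rings that we use.

\begin{theorem}[\cite{GKRW,MPW}]\label{thm: discrete}
Let $R$ be a field, or a commutative local ring with infinite residue field. Then
$Q_n(R)$ is $(2n-3)$-connected.
\end{theorem}

For fields, this follows from the $(2n-4)$-connectivity of the common basis
complex \cite{MPW}. For the local rings, \cite[Section~7]{GKRW} shows that the
$E_\infty$-homology of $\coprod B\GL_n(R)$ vanishes in rank $n$ below degree
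$2n-2$. The comparison of split and nonsplit buildings in \cite[Section~5]{GKRW}
identifies this $E_\infty$-homology with the homology of $Q_n(R)$.

\begin{proposition}\label{prop: local}
In setting \textup{(L)}, let $E$ be polynomial of degree at most $j$, where
$j\geq1$. Then $\HH_i(E)=0$ for $i<2n-2-j$. In particular, $\HH(E)$ is
$(2n-1-2j)$-connective.
\end{proposition}

\begin{proof}
We use induction on $i$, for all $j$ at once; the case $i<0$ is clear. By
Lemma~\ref{lemma: tensor} and a further induction on $j$, it suffices to treat
$T=\fa(R)^{\otimes j}$.

Let $R'=R\oplus R^j$ be the split square-zero extension. It is again commutative
and local, with the same residue field. The map $S_q(R')\to S_q(R)$ is bijective on
components and split surjective on automorphism groups, with kernel
$\fa_\sigma(R)^j$. As in \eqref{eq: twisted}, we get
$Q_n(R')\simeq\HH(\Sigma^\infty_+(B\fa(R))^j)$.

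Put $Z=(B\fa(R))^{\wedge j}$. Its suspension spectrum is a natural retract of
$\Sigma^\infty_+(B\fa(R))^j$. So $\HH(\widetilde C_*Z)$ is $(2n-2)$-connective by
Theorem~\ref{thm: discrete}. The lowest homology of $Z$ is $\widetilde H_jZ=T$, and
$\widetilde H_tZ$ is polynomial of degree at most $t$. Consider the exact sequence
\[
\HH_{i+j}(\widetilde C_*Z)\longrightarrow\HH_i(T)\longrightarrow
\HH_{i+j-1}(\tau_{>j}\widetilde C_*Z).
\]
The left group vanishes because $i+j<2n-2$. The right group is built from
subquotients of the groups $\HH_{i+j-1-t}(\widetilde H_tZ)$ with $t>j$. These
vanish by induction, since $i+j-1-t$ is less than both $i$ and $2n-2-t$.
\end{proof}

\section{Connectivity theorems and applications}\label{sec: applications}

In Section~\ref{sec: proofs} we combine the preceding results to prove the two
theorems of the introduction. Section~\ref{sec: derivative} identifies the
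derivative of the filtration, and Section~\ref{sec: extensions} returns to
discrete local rings.

\subsection{The subquotients for a ring spectrum}\label{sec: proofs}

\begin{theorem}\label{thm: relative}\RelativeText\end{theorem}

\begin{proof}
By Theorem~\ref{thm: field}, Proposition~\ref{prop: Postnikov} applies with
$\nu=2n$. Together with \eqref{eq: linear}, it gives the first two assertions.

Now let $k$ be finite of characteristic $p$. Lusztig \cite{Lusztig} proved that
$D(V)$ is the reduction modulo $p$ of a representation $\widetilde D$ of $G$ on a
finitely generated free module over the Witt vectors $W(k)$. It is nonzero, of
rank $\prod_{i=1}^{n-1}(|k|^i-1)$. The module $D(V^*)$ is the twist of $D(V)$ by
the inverse-transpose automorphism of $G$, so it lifts to the corresponding twist
$\widetilde D'$ of $\widetilde D$.

Every matrix is conjugate to its transpose. Hence $\widetilde D'$ has the character
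of the dual of $\widetilde D$, and there is a nonzero invariant pairing
$\widetilde D\otimes\widetilde D'\to W(k)$. After division by a power of $p$, the
pairing is nonzero modulo $p$. Therefore $(D(V)\otimes_kD(V^*))_G\neq0$.
\end{proof}

The rings $k\oplus\Sigma^ck$ satisfy the last hypothesis. So for finite $k$ and
$c\geq2$, the estimate cannot be improved in any rank.

\begin{theorem}\label{thm: main}\MainText\end{theorem}

\begin{proof}
The map $A\to\pi_0A$ is $1$-connected. If $\pi_0A$ is a field, then
$Q_n(A)\to Q_n(\pi_0A)$ is $2n$-connected by Theorem~\ref{thm: relative}. In the
local case, centrality makes the homotopy groups of $A$ admissible. Then
Propositions~\ref{prop: Postnikov} and~\ref{prop: local}, with $\nu=2n-1$, show
that the map is $(2n-1)$-connected. In both cases it is an isomorphism on homotopy
groups through degree $2n-2$. Now apply Theorem~\ref{thm: discrete}.
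\end{proof}

\subsection{The derivative of the filtration}\label{sec: derivative}

Dundas and McCarthy \cite{D-M} proved that the linearization of the functor
$N\mapsto\fib(K(k\oplus N)\to K(k))$, on simplicial $k$-bimodules, is
$\Sigma\THH(k;N)$. We linearize each stage of the stable rank filtration.

\begin{corollary}\label{cor: THH}\THHText\end{corollary}

\begin{proof}
Define
\[
T_n=\colim_c\Sigma^{-c-1}\fib\bigl(F_nK(k\oplus\Sigma^cM)\to F_nK(k)\bigr).
\]
Then $T_0=*$, and $\colim_nT_n\simeq\THH(k;M)$ by the theorem just quoted.

For a split square-zero extension, the kernel of the map on automorphism groups is
$1+\fa_\sigma(N)$. Thus $Y^{k\oplus N}\simeq B\fa(N)$, naturally in the simplicial
bimodule $N$. By \eqref{eq: twisted}, the fiber of $Q_n(k\oplus N)\to Q_n(k)$ is
$\HH(\Sigma^\infty B\fa(N))$. For $N=\Sigma^cM$, the natural map
$\Sigma^\infty B\fa(N)\to\Sigma\fa(N)$ is $(2c+2)$-connected. Hence
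$T_n/T_{n-1}\simeq\HH(\fa(M))$, and \eqref{eq: linear} gives the $E^1$-page. Only
finitely many ranks contribute in each total degree.
\end{proof}

\subsection{Extensions of discrete local rings}\label{sec: extensions}

We use the main theorem of Land and Tamme \cite{L-T}. Given a pullback
$A_0=A_1\times_{A_3}A_2$ of $E_1$-rings, it provides an $E_1$-ring $C$ with
underlying spectrum $A_1\otimes_{A_0}A_2$, and a commutative square of $E_1$-rings
\[
\begin{CD}
A_0@>>>A_2\\
@VVV @VVV\\
A_1@>>>C.
\end{CD}
\]
The underlying maps of spectra are the canonical ones, and nonconnective
$K$-theory takes this square to a pullback.

Write $K(R,I)$ for the fiber of $K(R)\to K(R/I)$. Its \emph{relative stable rank
filtration} consists of the fibers of the maps $F_nK(R)\to F_nK(R/I)$.

\begin{corollary}\label{cor: local}\LocalText\end{corollary}

\begin{proof}
Put $k=R/\fm$ and $\overline R=R/I$. Since $I^2=0$, the ring $R$ is the pullback of
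a derivation $\overline R\to\overline R\oplus\Sigma I$ and the zero derivation
\cite[Section~7.4.1]{Lurie}. Since $I$ is a $k$-bimodule, the zero derivation is
pulled back from $k\to k\oplus\Sigma I$. Hence
\[
R\simeq k\times_{k\oplus\Sigma I}\overline R.
\]
The associated ring $C$ has underlying spectrum $k\otimes^{\mathbb L}_R\overline R$.
So $C$ is connective, and $k\to C$ is an isomorphism on $\pi_0$. All four maps in
the square are isomorphisms on $K_0=\Z$, so connective $K$-theory also takes it to
a pullback. Thus $K(R,I)\simeq\fib(K(k)\to K(C))$.

Define $F'_n=\fib(F_nK(k)\to F_nK(C))$. The square gives a map from the relative
stable rank filtration to $\{F'_n\}$, and this map is an equivalence on colimits.
Since $C\to\pi_0C=k$ is a retraction of $k\to C$,
\[
F'_n/F'_{n-1}\simeq\Sigma^{-1}\fib\bigl(Q_n(C)\to Q_n(k)\bigr).
\]
This spectrum is $(2n-1)$-connective by Theorem~\ref{thm: relative} with $c=1$.
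\end{proof}

The corollary applies to every step $R/\fm^{i+1}\to R/\fm^i$, $i\geq1$, in the
adic tower of a commutative local ring.

\end{document}
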